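\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\psiset}{\mathscr{W}}
\newcommand{\vrepset}{\mathscr{X}_{>0}}
\newcommand{\potset}{\mathscr{V}_\rho}
\newcommand{\gsset}{\mathscr{D}}

\title{A short proof of $v$-representability on a one-dimensional torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
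Sutter, Penz, Ruggenthaler, van Leeuwen and Giesbertz proved that every strictly positive $H^1$ density on the one-dimensional torus is an ensemble ground-state density for some potential in $H^{-1}$, whether or not the particles interact. We give a short proof that uses no density functional. Among all potentials in which the given density has zero potential energy, we choose one with the highest ground-state energy. It exists by the uniform boundedness principle. If it failed to reproduce the density, then adding a small multiple of the density error would raise the energy further. Only textbook functional analysis is quoted, and the interaction may be somewhat more general than in the original theorem.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

The density-functional theory of Hohenberg and Kohn~\cite{HK} is formulated for those densities that belong to a ground state in some external potential $v$. The method of Kohn and Sham~\cite{KS} needs the same density to have this property both with and without interaction. To name an explicit set of such densities is the $v$-representability problem. If ensembles of ground states are admitted, it was solved on lattices by Chayes, Chayes and Ruskai~\cite{CCR}, and on the one-dimensional torus by Sutter, Penz, Ruggenthaler, van Leeuwen and Giesbertz~\cite{SPRLG}. The decisive idea of the latter work is to take the densities from the Sobolev space $H^1$ and the potentials from its dual $H^{-1}$, which contains distributions.

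The proof in~\cite{SPRLG} goes through the universal functional $F$. A kinetic-energy estimate makes $F$ locally bounded, hence continuous, hence subdifferentiable, and a subgradient supplies the potential. To return from $F$ to quantum states, two substantial results of Lieb~\cite[Th.~4.3 and Cor.~4.5(ii)]{Lieb} are carried over to the torus: $F$ equals the constrained search over density matrices, and this search has a minimizer. Later work characterized the $v$-representable densities and proved uniqueness of the potential for non-interacting particles~\cite{Corso1}, for spinless fermions under several boundary conditions~\cite{Corso2}, and at positive temperature~\cite{thermal}. For the existence of the potential, these papers use or adapt the argument of~\cite{SPRLG}.

A second route starts from Lieb's dual principle~\cite{Lieb}, which is to maximize $E(v)-\langle v,\rho\rangle$, where $E(v)$ is the ground-state energy. On a finite lattice the search can be confined to a compact set of potentials, as in the proof by Penz and van Leeuwen~\cite[Th.~19]{PvL}. In the continuum, Garrigue~\cite[Sec.~2]{Garrigue} showed for binding potentials in $L^p+L^\infty$ that a maximizer represents $\rho$. He also showed that coercivity can fail in $L^p$, and obtained maximizers after discretizing the space of potentials.

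Our observation is that in $H^{-1}$ this route needs neither a discretization nor a coercivity estimate. A positive density can be moved a little in every direction of $H^1$ and still be the density of \emph{some} wave function. By the uniform boundedness principle, this fact alone makes maximizing sequences bounded. The ensemble is then found inside a finite-dimensional eigenspace. In this way we obtain the main theorem of~\cite{SPRLG} without a universal functional, and without density matrices of infinite rank.

\medskip
\noindent\fbox{\parbox{\dimexpr\textwidth-2\fboxsep-2\fboxrule\relax}{%
\begin{theorem}[Sutter et al.~\cite{SPRLG}]\label{th:main}
Consider $N\geq1$ spin-$\frac12$ fermions on $\T=\R/\Z$ with an interaction $W$ that satisfies Eq.~\eqref{eq:W} below, and the following sets of real densities and potentials,
\begin{align*}
  \vrepset &= \{\rho\in H^1(\T) \mid \textstyle\int\rho=N,\ \rho(x)>0 \text{ for all } x\in\T\},\\
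  H^{-1}(\T) &= \{f+\nabla g \mid f,g\in L^2(\T)\}.
\end{align*}
For each $\rho\in\vrepset$ there exists $v\in H^{-1}(\T)$ such that $H_v=-\frac12\Delta+W+\sum_{j=1}^N v(x_j)$ is self-adjoint and bounded below, and
\[
  \rho=\sum_{k=1}^m\lambda_k\rho_{\Psi_k},\qquad \lambda_k\geq0,\qquad \sum_{k=1}^m\lambda_k=1,
\]
with finitely many orthonormal ground states $\Psi_k$ of $H_v$. The same holds for every member of the class $[v]=\{v+c\mid c\in\R\}$.
\end{theorem}}}
\medskip

Section~\ref{sec:setting} fixes the notation and states what we quote. Section~\ref{sec:dens} proves two elementary lemmas on densities and defines $H_v$. The potential is found in Section~\ref{sec:potential} and the ensemble in Section~\ref{sec:ensemble}. Section~\ref{sec:conclusions} completes the proof and compares it with the original one.

\section{Setting on the torus}
\label{sec:setting}

Let $\HH=(L^2(\T)\otimes\C^2)^{\wedge N}$ be the complex Hilbert space of antisymmetric wave functions. The form domain $Q$ of the Laplacian consists of all $\Psi\in\HH$ with square-integrable weak derivatives $\nabla_1\Psi,\dots,\nabla_N\Psi$. It is dense in $\HH$, complete in the $H^1$-norm, and compactly embedded in $\HH$ by Rellich's theorem. We write $\psiset=\{\Psi\in Q\mid\|\Psi\|=1\}$. The kinetic energy and the density of $\Psi$ are
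\begin{equation}\label{eq:dens}
  T(\Psi)=\frac12\sum_{j=1}^N\|\nabla_j\Psi\|^2,\qquad
  \rho_\Psi(x)=N\int|\Psi(x,y)|^2\dd y .
\end{equation}
Here $y$ collects $x_2,\dots,x_N$ and all spin variables, and $\int\dd y$ includes the spin sums.

The interaction $W$ is any symmetric sesquilinear form on $Q$ for which there are $0\leq a<1$ and $b\geq0$ with
\begin{equation}\label{eq:W}
  -a\,T(\Psi)-b\ \leq\ W(\Psi,\Psi)\ \leq\ b\,T(\Psi)+b
  \qquad\text{for all }\Psi\in\psiset .
\end{equation}
In~\cite[Cor.~5]{SPRLG}, $W$ is assumed to be positive and kinetically bounded with relative bound less than one. This is a special case of Eq.~\eqref{eq:W}.

Densities and potentials are real. The norm of $H^1(\T)$ is given by $\|\varphi\|_{H^1}^2=\int(\varphi^2+|\nabla\varphi|^2)$. Its elements are continuous, so they are bounded, and each $\rho\in\vrepset$ has a positive minimum. A potential $v=f+\nabla g$ acts on $\varphi\in H^1(\T)$ by $\langle v,\varphi\rangle=\int(f\varphi-g\nabla\varphi)$. By the Riesz representation theorem every bounded linear functional has this form, so $H^{-1}(\T)$ is the dual Hilbert space of $H^1(\T)$.

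Besides these basic facts we quote three textbook results. The first is the uniform boundedness principle: a pointwise bounded family of bounded linear functionals on a Banach space is bounded in norm~\cite[Th.~III.9]{RS1}. The second is that a bounded sequence in a Hilbert space has a weakly convergent subsequence. The third turns forms into operators.

\begin{theorem}[{Reed and Simon~\cite[Th.~VIII.15]{RS1}, \cite[Th.~XIII.64]{RS4}}]\label{th:forms}
A densely defined, closed, symmetric form that is bounded below is the form of a unique self-adjoint operator. If the form domain is compactly embedded in the (infinite-dimensional) Hilbert space, then this operator has an orthonormal basis of eigenvectors whose eigenvalues tend to $+\infty$.
\end{theorem}

\section{Densities and Hamiltonians}
\label{sec:dens}

The first lemma leads from wave functions to densities. It combines the Cauchy--Schwarz argument of M.~and T.~Hoffmann-Ostenhof~\cite{HO} with a standard one-dimensional interpolation. What matters is that the exponent in the bound is less than one.

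\begin{lemma}\label{lem:dens}
For all $\Psi\in\psiset$ we have $\rho_\Psi\in H^1(\T)$ and $\|\rho_\Psi\|_{H^1}\leq(2N)^{1/4}\,(N+8T(\Psi))^{3/4}$.
\end{lemma}

\begin{proof}
Write $\rho=\rho_\Psi$, $T=T(\Psi)$ and $\tau(x)=N\int|\nabla_1\Psi(x,y)|^2\dd y$. Then $\int\rho=N$, and $\int\tau=2T$ by antisymmetry. The weak derivative $\nabla\rho=2N\operatorname{Re}\int\overline{\Psi}\,\nabla_1\Psi\dd y$ satisfies $|\nabla\rho|\leq2\sqrt{\rho\tau}$ by the Cauchy--Schwarz inequality. Thus $\rho$ is absolutely continuous and
\[
  \max\rho\leq\min\rho+\int|\nabla\rho|\leq N+\sqrt{8NT}\leq\sqrt{2N(N+8T)} .
\]
The claim follows from $\|\rho\|_{H^1}^2\leq\int\rho\,(\rho+4\tau)\leq(N+8T)\max\rho$.
\end{proof}

For $v\in H^{-1}(\T)$ and $\Psi\in Q$ we can now define
\begin{equation}\label{eq:h}
  h_v(\Psi)=T(\Psi)+W(\Psi,\Psi)+\langle v,\rho_\Psi\rangle,\qquad
  E(v)=\inf_{\Psi\in\psiset}h_v(\Psi).
\end{equation}
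This $h_v$ is the diagonal of a symmetric sesquilinear form. For the last term, replace $|\Psi|^2$ by $\overline{\Phi}\Psi$ in Eq.~\eqref{eq:dens}. By polarization the result is a complex linear combination of densities, to which $v$ extends linearly.

\begin{corollary}\label{cor:H}
For every $v\in H^{-1}(\T)$, $h_v$ is the form of a unique self-adjoint operator $H_v$ with form domain $Q$. Its lowest eigenvalue is $E(v)$, and the corresponding eigenspace $\KK$ is finite-dimensional. If $P$ is the orthogonal projection onto $\KK$, then there is a $\gamma>0$ such that
\begin{equation}\label{eq:gap}
  h_v(\Psi)\geq E(v)+\gamma\,\|\Psi-P\Psi\|^2\qquad\text{for all }\Psi\in\psiset .
\end{equation}
\end{corollary}

\begin{proof}
Since $3/4<1$, Lemma~\ref{lem:dens} gives a constant $C$ with $|\langle v,\rho_\Psi\rangle|\leq\frac{1-a}{2}T(\Psi)+C$ on $\psiset$. With Eq.~\eqref{eq:W} we get, again on $\psiset$,
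\[
  \tfrac{1-a}{2}\,T(\Psi)-(b+C)\ \leq\ h_v(\Psi)\ \leq\ (2+b)\,T(\Psi)+(b+C).
\]
So $h_v$ is bounded below and its form norm is equivalent to the $H^1$-norm on $Q$. Hence $h_v$ is closed and both parts of Theorem~\ref{th:forms} apply. Expanding $\Psi$ in eigenvectors gives Eq.~\eqref{eq:gap}, with $\gamma$ the distance between the two lowest distinct eigenvalues.
\end{proof}

By uniqueness, $H_v$ is the same operator that is constructed in~\cite{SPRLG} with the KLMN theorem.

The second lemma leads from densities back to wave functions. The construction is Harriman's~\cite{Harriman}, and it is also used in~\cite{Lieb,SPRLG}. We need no estimate for its kinetic energy.

\begin{lemma}\label{lem:Nrep}
Every $\rho\in\vrepset$ is the density of some $\Psi\in\psiset$.
\end{lemma}

\begin{proof}
Put $\theta(x)=\frac1N\int_0^x\rho$ and $\phi_k=\sqrt{\rho/N}\,\ee^{2\pi\ii k\theta}$ for $k=1,\dots,N$. The square root is in $H^1(\T)$ because $\min\rho>0$. The exponential is $C^1$, and it is periodic because $\theta(x+1)=\theta(x)+1$. So each $\phi_k$ is an $H^1$ function on $\T$. The substitution $s=\theta(x)$ gives
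\[
  \int_0^1\overline{\phi_k}\,\phi_l\dd x=\int_0^1\ee^{2\pi\ii(l-k)s}\dd s=\delta_{kl}.
\]
The Slater determinant of these orbitals, all with spin up, therefore lies in $\psiset$ and has the density $\sum_k|\phi_k|^2=\rho$.
\end{proof}

\section{Potentials from uniform boundedness}
\label{sec:potential}

From here on $\rho\in\vrepset$ is fixed. We use it to choose the additive constant in the potential, and consider only
\[
  \potset=\{v\in H^{-1}(\T)\mid\langle v,\rho\rangle=0\}.
\]
In this gauge, Lieb's dual principle asks for the highest ground-state energy. The passage from directional bounds to bounded level sets in the next proof is a classical device of convex duality, cf.~Rockafellar~\cite{Rockafellar}.

\begin{theorem}\label{th:max}
The ground-state energy $E$ attains its supremum over $\potset$.
\end{theorem}

\begin{proof}
Let $S\leq\infty$ be the supremum. As $0\in\potset$, we can choose $v_n\in\potset$ with $E(v_n)\geq E(0)$ and $E(v_n)\to S$.

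Fix $\varphi\in H^1(\T)$. Since $\varphi$ is bounded and $\min\rho>0$, there are $\eps>0$ and a normalization factor $c>0$ with $c(\rho+\eps\varphi)\in\vrepset$. By Lemma~\ref{lem:Nrep} this is the density of some $\Phi\in\psiset$. We use this one trial state for all $n$ and obtain, since $\langle v_n,\rho\rangle=0$,
\begin{equation}\label{eq:trial}
  E(0)\leq E(v_n)\leq h_{v_n}(\Phi)=h_0(\Phi)+c\,\eps\,\langle v_n,\varphi\rangle .
\end{equation}
So the sequence $\langle v_n,\varphi\rangle$ is bounded below. The same argument for $-\varphi$ bounds it above.

By the uniform boundedness principle, $(v_n)$ is bounded in $H^{-1}(\T)$. Passing to a subsequence, there is thus a $v\in H^{-1}(\T)$ with $\langle v_n,\varphi\rangle\to\langle v,\varphi\rangle$ for all $\varphi\in H^1(\T)$. The choice $\varphi=\rho$ shows $v\in\potset$. For any $\Psi\in\psiset$, Lemma~\ref{lem:dens} allows the choice $\varphi=\rho_\Psi$, which shows
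\[
  h_v(\Psi)=\lim_{n\to\infty}h_{v_n}(\Psi)\geq\lim_{n\to\infty}E(v_n)=S .
\]
Hence $S$ is finite and $E(v)=S$.
\end{proof}

\section{Ground-state ensembles from the spectral gap}
\label{sec:ensemble}

To see that a maximizer represents $\rho$, we take the ground-state ensemble whose density is closest to $\rho$, raise the potential where this density is too large, and lower it where it is too small. This is the direction of steepest ascent identified by Garrigue~\cite[Prop.~2.1 and Th.~2.2]{Garrigue}, who proved the corresponding statement for $L^p+L^\infty$ potentials. A related optimality condition for one-particle eigenvalues appears in~\cite{ESM}. Because the direction is a bounded function, the required perturbation theory amounts to completing a square.

\begin{theorem}\label{th:ensemble}
If $v$ maximizes $E$ over $\potset$, then $\rho$ is the density of a density matrix on the ground-state space $\KK$ of $H_v$.
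\end{theorem}

\begin{proof}
A density matrix on $\KK$ has the form $\Gamma=\sum_k\lambda_k\langle\Psi_k,\cdot\rangle\Psi_k$ with orthonormal $\Psi_k\in\KK$, $\lambda_k\geq0$ and $\sum_k\lambda_k=1$. Its density $\sum_k\lambda_k\rho_{\Psi_k}$ depends linearly on $\Gamma$. Since $\dim\KK<\infty$, these densities form a compact convex set $\gsset\subset H^1(\T)$. Let $\tilde\rho\in\gsset$ be closest to $\rho$ in the $L^2$-norm, and put
\[
  u=\tilde\rho-\rho,\qquad \delta=\|u\|_{L^2}^2,\qquad w=u-\tfrac1N\langle u,\rho\rangle .
\]
Then $w$ is a bounded function and belongs to $\potset$. We have to show $\delta=0$.

For normalized $\Phi\in\KK$ the segment from $\tilde\rho$ to $\rho_\Phi$ lies in $\gsset$, so the choice of $\tilde\rho$ implies $\langle u,\rho_\Phi-\tilde\rho\rangle\geq0$. Therefore
\[
  \langle w,\rho_\Phi\rangle=\langle u,\rho_\Phi-\rho\rangle=\langle u,\rho_\Phi-\tilde\rho\rangle+\delta\geq\delta .
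\]
In other words, the bounded operator $A=\sum_{j}w(x_j)-\delta$ satisfies $\langle\Phi,A\Phi\rangle\geq0$ for all $\Phi\in\KK$.

Now split an arbitrary $\Psi\in\psiset$ as $\Psi=\Phi+\chi$ with $\Phi=P\Psi$. Then
\[
  \langle\Psi,A\Psi\rangle=\langle\Phi,A\Phi\rangle+\langle\chi,A\Phi\rangle+\langle\Psi,A\chi\rangle\geq-2\|A\|\,\|\chi\| .
\]
Together with Eq.~\eqref{eq:gap} this gives, for every $t>0$,
\begin{align*}
  h_{v+tw}(\Psi)&=h_v(\Psi)+t\delta+t\langle\Psi,A\Psi\rangle\\
  &\geq E(v)+t\delta+\gamma\|\chi\|^2-2t\|A\|\,\|\chi\|
  \ \geq\ E(v)+t\delta-t^2\|A\|^2/\gamma .
\end{align*}
The infimum of the left-hand side over $\Psi$ is $E(v+tw)$, which is at most $E(v)$ because $v+tw\in\potset$. Hence $\delta\leq t\|A\|^2/\gamma$ for all $t>0$, and so $\delta=0$.
\end{proof}

\section{Conclusions and outlook}
\label{sec:conclusions}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Given $\rho\in\vrepset$, let $v\in\potset$ be a maximizer from Theorem~\ref{th:max}. By Corollary~\ref{cor:H}, $H_v$ is self-adjoint and bounded below, and its ground-state space is finite-dimensional. By Theorem~\ref{th:ensemble}, $\rho$ is a convex combination of the densities of orthonormal vectors in this space. Adding a constant $c$ to $v$ adds $Nc$ to $H_v$ and leaves the ground states unchanged.
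\end{proof}

The function spaces and the trial determinant are those of~\cite{SPRLG}. The following table shows what has become of the other steps.

\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{p{.14\textwidth}|p{.48\textwidth}|p{.28\textwidth}}
Step & Proof in~\cite{SPRLG} & Present proof\\ \hline
Hamiltonian & Smooth approximation of $f$ and $g$, then the KLMN theorem (Lem.~16, Cor.~5) & The exponent $3/4$ makes the form closed\\
Trial states & Determinant with a kinetic-energy estimate (Th.~7) & Determinant only\\
Potential & Biconjugate $F$, its local boundedness, continuity and subdifferentiability (Lem.~10, 12--14, Th.~15) & Eq.~\eqref{eq:trial}, uniform boundedness and a weak limit\\
Ensemble & Comparison of convex envelopes in two topologies (Th.~9), and Lieb's duality and existence theorems for density matrices & A nearest point in finite dimensions and the spectral gap
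\end{tabular}
\end{center}

We end with three remarks, none of which is needed for the proof.

\begin{enumerate}
\item At densities in $\vrepset$, the two results of Lieb that enter the original proof now come out as consequences. Take any ensemble $(\lambda_k,\Psi_k)$ with density $\rho$ and $\sum_k\lambda_kT(\Psi_k)<\infty$. By Lemma~\ref{lem:dens} the sum $\sum_k\lambda_k\rho_{\Psi_k}$ converges in $H^1(\T)$, so for every $v\in\potset$
\[
  E(v)\leq\sum_k\lambda_kh_v(\Psi_k)=\sum_k\lambda_kh_0(\Psi_k).
\]
Equality holds exactly for ground-state ensembles of $H_v$, and Theorem~\ref{th:main} says that this case occurs. So the constrained search has a minimizer of finite rank, and its value is $\max_{\potset}E$. It also follows that the representing potentials in $\potset$ are precisely the maximizers of $E$.

\item The proof does not depend on the number of spin states. For bosons, the determinant in Lemma~\ref{lem:Nrep} is replaced by a product of $N$ copies of $\sqrt{\rho/N}$. Like the original proof, ours does not address uniqueness of the potential or representability by a pure state. For these questions see~\cite{Corso1,Corso2}.

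\item The restriction to one dimension remains. The density space has to be small enough that its elements are bounded, so that $\rho+\eps\varphi$ stays positive in Theorem~\ref{th:max}. It also has to be large enough to contain the density of every state of finite kinetic energy, as in Lemma~\ref{lem:dens}. In two or more dimensions such densities can be unbounded, so no space meets both demands. Local results for non-interacting particles in any dimension have been obtained by Su and Liu~\cite{SuLiu} with the inverse function theorem.
\end{enumerate}

\end{document}
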